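# A short, self-contained proof of semiflow selection for general compressible viscous fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basarić proved that dissipative solutions of the barotropic system with a convex viscous potential and pressure $a\varrho^\gamma$, $\gamma\ge1$, admit a Borel semiflow selection. We give a short proof that includes the existence of solutions and treats all $\gamma\ge 1$ together. It consists of one compactness statement, one ordinary differential equation and one lexicographic maximisation. The selected trajectories, including their energy, are continuous in time.

## 1. The theorem

### 1.1 Setting and statement

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. Consider
$$\partial_t\varrho+\operatorname{div}(\varrho u)=0,\qquad \partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)+\nabla p(\varrho)=\operatorname{div}S,\qquad S\in\partial F(\mathbb Du),$$
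with $u|_{\partial\Omega}=0$. Here $\mathbb Du$ is the symmetric gradient, and $p(\varrho)=a\varrho^\gamma$ with $a>0$, $\gamma\ge1$. The potential $F:\mathrm{Sym}\to[0,\infty)$ is a convex function on symmetric matrices, $F(0)=0$, and
$$F(A)\ge\mu|A^\circ|^q\quad\text{for }|A|>1,\tag{1}$$
where $\mu>0$, $q>1$, and $A^\circ$ is the trace-free part of $A$. These are the hypotheses of [B]. The restriction $d\ge2$ is tacit there, since the trace-free Korn inequality used in [B] fails for $d=1$.

Let $P(\varrho)=a\varrho^\gamma/(\gamma-1)$ if $\gamma>1$, and $P(\varrho)=a\varrho\log\varrho$ if $\gamma=1$. On the convex cone $\mathcal C=\{(\varrho,m):\varrho>0\}\cup\{(0,0)\}$ put
$$\eta=\frac{|m|^2}{2\varrho}+P(\varrho),\qquad Q=\frac{m\otimes m}{\varrho}+p(\varrho)I,$$
both being zero at the origin. Set $\eta=+\infty$ outside $\mathcal C$.

Integrals without limits are over $\Omega$. We identify integrable functions with measures and write $\langle M,A\rangle$ for the integral of a matrix field $A$ against a matrix measure $M$. With $F^*$ the convex conjugate of $F$, define
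$$\mathcal E(\varrho,m)=\int\eta(\varrho,m),\qquad \mathcal D(u,S)=\int\big(F(\mathbb Du)+F^*(S)\big).$$
Fix an integer $k>d/2+1$ and let
$$Y=L^\gamma(\Omega)\times L^{\frac{2\gamma}{\gamma+1}}(\Omega;\mathbb R^d),\qquad H=W^{-k,2}(\Omega;\mathbb R^{1+d})\times\mathbb R.$$
The set of data, with the metric of $H$, is
$$D=\{(\varrho,m,E)\in L^1(\Omega;\mathbb R^{1+d})\times\mathbb R:\ \mathcal E(\varrho,m)\le E\}.$$

**Definition** ([B, Definition 4.1]). A path $(\varrho,m,E)$ on $[0,\infty)$ is a *dissipative solution* if $\varrho\geq0$, the pair $(\varrho,m)$ is weakly continuous in $Y$, the function $E$ is left-continuous and nonincreasing, and the following holds. There are $\lambda>0$ and
$$u\in L^q_{\rm loc}(0,\infty;W^{1,q}_0),\quad S\in L^1_{\rm loc}(0,\infty;L^1(\Omega;\mathrm{Sym})),\quad R\in L^\infty_{w*}(0,\infty;\mathcal M(\overline\Omega;\mathrm{Sym})),$$
with $R$ positive semidefinite and $m=\varrho u$ a.e., such that
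$$\Big[\int\varrho\varphi\Big]_0^\tau=\int_0^\tau\!\!\int(\varrho\,\partial_t\varphi+m\cdot\nabla\varphi),\tag{2}$$
$$\Big[\int m\cdot w\Big]_0^\tau=\int_0^\tau\Big(\int m\cdot\partial_tw+\langle Q+R-S,\nabla w\rangle\Big),\tag{3}$$
$$\mathcal E(\varrho,m)+\lambda^{-1}\operatorname{tr}R(\overline\Omega)=E\quad\text{at a.e. time},\tag{4}$$
$$[E\psi]_{\tau_1-}^{\tau_2+}-\int_{\tau_1}^{\tau_2}E\psi'+\int_{\tau_1}^{\tau_2}\psi\,\mathcal D(u,S)\le0.\tag{5}$$
Here $\tau>0$, $0\le\tau_1\le\tau_2$ and $E(0-):=E(0)$. The test functions are all $\varphi,w\in C^1_c([0,\infty)\times\overline\Omega)$ with $w|_{\partial\Omega}=0$, and all $0\le\psi\in C_c^1[0,\infty)$.

**Theorem.** *There is a Borel map $U:D\to C([0,\infty);H)$ such that each $U(z)$ is a dissipative solution starting at $z$, takes its values in $D$, and satisfies*
$$U(z)(s+t)=U\big(U(z)(s)\big)(t)\qquad(s,t\ge0).$$
*Moreover, for every $z$ one can take $\lambda=\max\{2,d(\gamma-1)\}$, and (5) holds with equality.*

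The space $C([0,\infty);H)$ carries the topology of locally uniform convergence.

The main theorem of [B], Theorem 4.3, is the first sentence of this statement with $C([0,\infty);H)$ replaced by the Skorokhod space $\mathcal T$ of left-continuous paths with right limits. The metric of $\mathcal T$ is a weighted sum of truncated Skorokhod distances between coordinates of the paths stopped at integer times. A Skorokhod distance is at most the uniform distance, so the inclusion $C([0,\infty);H)\to\mathcal T$ is continuous. Our Theorem therefore implies [B, Theorem 4.3].

### 1.2 Previous work and what is new

Selection by successive optimisation of Laplace transforms is due to Krylov [K]. Cardona and Kapitanski [CK] adapted it to semiflows. Breit, Feireisl and Hofmanová [BFH] applied it to the Euler system, with the energy as a state variable. We use the same idea.

For the Euler system, the selection has since been reduced to one or two convex minimisations [FJL, FL]. Those arguments need a convex solution set. Here convexity is not known, because of the constraint $m=\varrho u$ with $u\in W_0^{1,q}$.

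The only previous proof I know for the present system is the one in [B]. It takes existence for $\gamma>1$ from Abbatiello, Feireisl and Novotný [AFN]. Existence for $\gamma=1$ was written out later in [B2]. The proof below uses no result of these papers. It differs from theirs as follows.

| Step | [B], with [AFN] and [B2] | Here |
|---|---|---|
| Existence | Three-level scheme with a parabolic continuity equation | One ODE and one limit, covered by the compactness statement |
| $m=\varrho u$ in the limit | Truncation, mollification, compact Orlicz embedding | Rellich and Egorov at a fixed time |
| Defect measure | A weak limit for each nonlinear term | One weak limit and two convex inequalities |
| Trajectories | Skorokhod compactness, Helly, Arzelà–Ascoli | Continuous paths and limits at fixed times |
| Measurability | Iterated measurable set-valued maps | A recursion of semicontinuous scalar functions |

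Continuous energies suffice for a simple reason. We define $E$ as the initial energy minus the accumulated dissipation. This quantity is only upper semicontinuous under weak limits, but that is all a maximisation needs.

## 2. Preliminaries

We use three standard facts, the first two on sets of finite measure.

**(T1)** Let $f$ be convex, lower semicontinuous and bounded below on a convex subset of $\mathbb R^N$, and let $\varphi\ge0$ be bounded. Then $\int\varphi f(v)$ is sequentially weakly lower semicontinuous on the $L^1$ functions $v$ with values in that subset (Mazur and Fatou).

**(T2)** If $f$ is superlinear and bounded below, a sequence with $\int f(v_n)$ bounded has a subsequence converging weakly in $L^1$ (de la Vallée Poussin and Dunford–Pettis).

**(T3)** For $v\in W^{1,q}_0(\Omega;\mathbb R^d)$ we have $\|v\|_{W^{1,q}}\le C\|(\mathbb Dv)^\circ\|_{L^q}$. This is the trace-free Korn inequality. It follows from Mikhlin's theorem and Poincaré's inequality, because the symbol is injective: $|(\operatorname{sym}(b\otimes\xi))^\circ|^2\ge\frac12|b|^2|\xi|^2$ for $d\geq2$.

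The conjugate $F^*$ is nonnegative and superlinear, since $F^*(S)\ge L|S|-\max_{|A|\le L}F(A)$ for every $L\geq 0$. The function $\eta$ is convex, lower semicontinuous and bounded below. It is superlinear, since $P$ is and $\eta\ge L|m|-L^2\varrho/2+P(\varrho)$ for every $L$.

Thus $K_c=\{\mathcal E\le c\}$ is weakly sequentially compact in $L^1$. It is bounded in $Y$ by Hölder's inequality, and $L^1$ embeds compactly in $W^{-k,2}$. This gives:

**(K)** For sequences in $K_c$, weak convergence in $L^1$, weak convergence in $Y$ and norm convergence in $W^{-k,2}$ are equivalent. Either component converges weakly as soon as its integrals against a separating family of bounded functions converge.

From now on $\lambda=\max\{2,d(\gamma-1)\}$. Then (T1) applies on $\mathcal C$ to the functions
$$\xi\cdot Q\xi=\frac{(m\cdot\xi)^2}{\varrho}+p|\xi|^2\quad(\xi\in\mathbb R^d),\qquad h:=\lambda\eta-\operatorname{tr}Q=\Big(\frac\lambda2-1\Big)\frac{|m|^2}{\varrho}+\lambda P-d\,p.$$

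**Definition.** A continuous path $\Phi=(\varrho,m,E):[0,\infty)\to D$ is a *balanced solution* if there are
$$u\in L^q_{\rm loc}([0,\infty);W_0^{1,q}),\quad S\in L^1_{\rm loc}([0,\infty);L^1(\Omega;\mathrm{Sym})),\quad 0\le R\in L^\infty_{w*}(0,\infty;\mathcal M(\Omega;\mathrm{Sym}))$$
with $m=\varrho u$ a.e., such that:

- **(a)** $\big[\int\varrho\varphi\big]_0^t=\int_0^t\int m\cdot\nabla\varphi$ for all $t$ and all $\varphi\in C^1(\overline\Omega)$;
- **(b)** $\big[\int m\cdot w\big]_0^t=\int_0^t\langle Q+R-S,\nabla w\rangle$ for all $t$ and all $w\in C_c^1(\Omega;\mathbb R^d)$;
- **(c)** $E(t)=E(0)-\int_0^t\mathcal D(u,S)$ for all $t$;
- **(d)** $\mathcal E(\varrho,m)+\lambda^{-1}\operatorname{tr}R(\Omega)\le E$ at a.e. time.

Note that $R$ is now a measure on the open set $\Omega$. The pair $(\varrho,m)$ stays in $K_{E(0)}$. Hence it is weakly continuous in $Y$, and $\Phi$ is bounded in $H$ in terms of an upper bound for $E(0)$.

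**Lemma 1.** *A balanced solution is a dissipative solution, with equality in (5).*

*Proof.* Let $w\in C^1(\overline\Omega;\mathbb R^d)$ vanish on $\partial\Omega$, so that $|w|\le C\operatorname{dist}(\cdot,\partial\Omega)$. Choose cutoffs $\chi_j\in C_c^\infty(\Omega;[0,1])$ with $|\nabla\chi_j|\le Cj$ that equal $1$ at distance more than $1/j$ from $\partial\Omega$. Then $\nabla(\chi_jw)\to\nabla w$ boundedly and pointwise in $\Omega$, so (b) holds for $w$.

Extend $R$ by zero to $\overline\Omega$. For a time-dependent test function, (b) gives
$$\Big[\int m\cdot w\Big]_{s}^{s'}=\int_s^{s'}\Big(\int m(s')\cdot\partial_tw(t)+\big\langle(Q+R-S)(t),\nabla w(s)\big\rangle\Big)dt.$$
Summing over a partition of $[0,\tau]$ and letting its mesh tend to zero yields (3). In the same way, (a) yields (2). Equality in (5) follows from (c).

Finally, as in [B, §5.4], add $\theta(t)I$ to $R$, where
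$$\theta=\frac{\lambda(E-\mathcal E(\varrho,m))-\operatorname{tr}R(\Omega)}{d|\Omega|}.$$
This function is bounded, and nonnegative by (d). The addition gives (4). It does not affect (3), because $\int\operatorname{div}w=0$. ∎

## 3. Compactness

**Lemma 2.** *Let $u_n\rightharpoonup u$ in $L^q(0,T;W_0^{1,q})$. Suppose that $(\varrho_n,\varrho_nu_n)(t)\rightharpoonup(\varrho,m)(t)$ in $L^1(\Omega)$ for a.e. $t$, where $(\varrho,m)\in L^\infty(0,T;L^1)$ and $\varrho\ge0$. Then $m=\varrho u$ a.e.*

*Proof.* Put
$$N_n(t)=\|u_n(t)\|_{W^{1,q}},\qquad g_n(t)=\int\frac{|m-\varrho u_n|}{1+\varrho}(t)\le C(1+N_n(t)).$$
Fix a time $t$ at which the weak convergence holds. We claim that $g_n(t)\to0$ along any subsequence on which $N_n(t)$ is bounded.

By Rellich's theorem, along a further subsequence $u_n(t)\to v$ in $L^1$ and a.e. By Egorov's theorem, there are sets $G\subset\Omega$, with $|\Omega\setminus G|$ arbitrarily small, on which $v$ is bounded and the convergence is uniform. Then $\varrho_n(t)u_n(t)\rightharpoonup\varrho(t)v$ in $L^1(G)$. Hence $m(t)=\varrho(t)v$, and $g_n(t)\le\|v-u_n(t)\|_{L^1}\to0$. This proves the claim.

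For $L\ge1$, apply dominated convergence on $\{N_n\le L\}$ and the bound $g_n\le 2CL^{1-q}N_n^q$ on $\{N_n>L\}$. This gives $\limsup_n\int_0^Tg_n\le C'L^{1-q}$. Letting $L\to\infty$, we find that $(m-\varrho u_n)/(1+\varrho)\to0$ in $L^1((0,T)\times\Omega)$. But this sequence converges weakly to $(m-\varrho u)/(1+\varrho)$. ∎

Fix a sequence $w_1,w_2,\ldots\in C_c^\infty(\Omega;\mathbb R^d)$ that is dense in $C_c^1(\Omega;\mathbb R^d)$ for the $C^1$ norm.

**Proposition 3.** *Let $\Phi_n=(\varrho_n,m_n,E_n)$, with fields $u_n,S_n,R_n$, satisfy the definition of a balanced solution, except possibly (b). Assume that $\sup_nE_n(0)<\infty$, and that for each fixed $t$ and $i$ the two sides of (b) with $w=w_i$ differ by $o(1)$ as $n\to\infty$. Then there is a balanced solution $\Phi=(\varrho,m,E)$ such that, along a subsequence, $\Phi_n(0)\to\Phi(0)$ and*
$$(\varrho_n,m_n)(t)\to(\varrho,m)(t)\ \text{ in }W^{-k,2},\qquad\limsup_nE_n(t)\le E(t)\qquad\text{for all }t\ge0.\tag{6}$$

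*Proof.* **Bounds.** All the states $(\varrho_n,m_n)(t)$ lie in one set $K_c$. The functions $E_n$ and the integrals $\int_0^\infty\mathcal D(u_n,S_n)$ are uniformly bounded. In terms of the total flux $M_n=Q(\varrho_n,m_n)+R_n\ge0$, condition (d) reads
$$\operatorname{tr}M_n(\Omega)+\int h(\varrho_n,m_n)\le\lambda E_n.\tag{7}$$
So $M_n$ is bounded in $L^\infty_{w*}(0,\infty;\mathcal M(\Omega;\mathrm{Sym}))$, the dual of $L^1(0,\infty;C_0(\Omega;\mathrm{Sym}))$.

Using (1), (T3) and (T2), pass to a subsequence such that $\Phi_n(0)$ converges, $M_n\overset*\rightharpoonup M$, and for every $T$
$$u_n\rightharpoonup u\ \text{ in }L^q(0,T;W_0^{1,q}),\qquad S_n\rightharpoonup S\ \text{ in }L^1((0,T)\times\Omega).$$

**The equations.** By the approximate form of (b), $\int m_n(t)\cdot w_i$ converges for all $t$ and $i$. By (K), $m_n(t)\rightharpoonup m(t)$ for every $t$. Then (a), dominated convergence and (K) give $\varrho_n(t)\rightharpoonup\varrho(t)$ for every $t$.

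The limit satisfies (a). By density of the $w_i$, it satisfies (b) with $M$ in place of $Q+R$. These identities and (K) show that $(\varrho,m)$ is continuous in $W^{-k,2}$ and weakly continuous in $L^1$, hence measurable. Lemma 2 gives $m=\varrho u$.

**The energy.** Define $E$ by (c), with $E(0)=\lim E_n(0)$. Applying (T1) to $F$ and $F^*$ gives the inequality in (6). Applying it to $\eta$ then gives $\mathcal E(\varrho,m)(t)\le E(t)$ for every $t$. So $\Phi$ is a continuous path in $D$.

**The defect.** Put $R=M-Q(\varrho,m)$, so that (b) holds. Let $0\le s<t$, $\xi\in\mathbb R^d$ and $0\le\varphi\in C_0(\Omega)$. By (T1) at each time and Fatou's lemma,
$$\int_s^t\!\!\int\varphi\,\xi\cdot Q(\varrho,m)\xi\le\liminf_n\int_s^t\!\!\int\varphi\,\xi\cdot Q(\varrho_n,m_n)\xi\le\int_s^t\langle M,\varphi\,\xi\otimes\xi\rangle.$$
Countably many $\xi$ and $\varphi$ suffice to test positivity, so $R\ge0$ at a.e. time.

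The total mass of a positive measure is weak-$*$ lower semicontinuous. Hence (7), (T1), Fatou's lemma and (6) give
$$\int_s^t\Big(\operatorname{tr}M(\Omega)+\int h(\varrho,m)\Big)\le\lambda\limsup_n\int_s^tE_n\le\lambda\int_s^tE.$$
Since $s<t$ are arbitrary, this is (d). ∎

## 4. Existence

We take the velocity in a finite-dimensional space and transport the density exactly, as in the classical semi-Galerkin method for inhomogeneous fluids [AKM]. The familiar device of adding a small inertia handles vacuum. In Lagrangian variables the whole scheme is an ODE, and the data need no smoothing.

**Proposition 4.** *Every $(\varrho_0,m_0,E_0)\in D$ is the initial value of a balanced solution.*

*Proof.* Fix $n$. Let $\varepsilon=1/n$ and $V=\operatorname{span}(w_1,\dots,w_n)$, with functions extended by zero to $\mathbb R^d$.

**A smooth stress law.** There is a smooth map $\sigma:\mathbb R\times\mathrm{Sym}\to\mathrm{Sym}$ such that $S=\sigma(t,A)$ satisfies
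$$F(A)+F^*(S)\le S:A+\varepsilon e^{-t}.\tag{8}$$
Indeed, any constant $S\in\partial F(A_0)$ satisfies (8) near a given point $(t_0,A_0)$, because $F$ is continuous and $F(A_0)+F^*(S)=S:A_0$. Condition (8) is convex in $S$. A smooth partition of unity therefore glues these constants, as in Michael's selection method [M].

**The ODE.** The unknown is $(X,\ell,\pi)$ in the Banach space $C(\overline\Omega;\mathbb R^d)\times C(\overline\Omega)\times V^*$. The bilinear form
$$B_X(v,w)=\int\varrho_0\,(v\cdot w)\circ X+\varepsilon\int v\cdot w$$
is positive definite on $V$, uniformly in $X$, and is a $C^1$ and Lipschitz function of $X$. Define $u=u(X,\pi)\in V$ by $B_X(u,\cdot)=\pi$. Consider
$$X'=u\circ X,\qquad\ell'=(\operatorname{div}u)\circ X,$$
$$\pi'(w)=\int\Big(\varrho_0\,(u\otimes u:\nabla w)\circ X+p(\varrho_0)e^{(1-\gamma)\ell}(\operatorname{div}w)\circ X-\sigma(t,\mathbb Du):\nabla w\Big),$$
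with $X(0)=\mathrm{id}$, $\ell(0)=0$ and $\pi(0)(w)=\int m_0\cdot w$.

The functions $\varrho_0$ and $p(\varrho_0)$ are integrable, and $V\subset C_c^\infty$ is finite-dimensional. So the right-hand side is Lipschitz on bounded sets. By Picard's theorem there is a $C^1$ solution, which continues as long as it stays bounded. The velocity $u$ is then also $C^1$ in time.

The map $X(t)$ is the flow of $u$. It is therefore a diffeomorphism of $\Omega$, with Jacobian $e^{\ell(t)}$ by Liouville's formula. Define
$$\varrho\circ X=\varrho_0e^{-\ell},\qquad m=\varrho u,\qquad S=\sigma(t,\mathbb Du).$$
Differentiating $\int\varrho\varphi=\int\varrho_0\,\varphi\circ X$ gives (a). The same change of variables gives
$$\pi(w)=\int(m+\varepsilon u)\cdot w,\qquad\pi'(w)=\int\big(Q(\varrho,m)-S\big):\nabla w\qquad(w\in V).\tag{9}$$

**The energy.** Write $B=B_{X(t)}$, and let $B'$ be the time derivative of this form. Differentiating $\pi=B(u,\cdot)$ and evaluating at $u$, we get
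$$\pi'(u)=\frac{d}{dt}\,\frac12B(u,u)+\frac12B'(u,u),\qquad\frac12B'(u,u)=\int\varrho\,u\otimes u:\nabla u.$$
Next, $\int P(\varrho)$ equals $\int P(\varrho_0)e^{(1-\gamma)\ell}$ if $\gamma>1$, and $\int(P(\varrho_0)-a\varrho_0\ell)$ if $\gamma=1$. In both cases its derivative is $-\int p(\varrho)\operatorname{div}u$. By (9) and (8),
$$\frac d{dt}\Big(\frac12B(u,u)+\int P(\varrho)\Big)=-\int S:\mathbb Du\le-\mathcal D(u,S)+\varepsilon|\Omega|e^{-t}.$$
At $t=0$ we have $B(u,u)=\int m_0\cdot u$, so the Cauchy–Schwarz inequality gives $B(u,u)\le\int|m_0|^2/\varrho_0$. Consequently
$$\mathcal E(\varrho,m)(t)+\frac\varepsilon2\|u(t)\|_{L^2}^2\le E(t):=E_0+\varepsilon|\Omega|-\int_0^t\mathcal D(u,S).\tag{10}$$
In particular, $\varepsilon\|u(t)\|_{L^2}^2\le C$ with $C$ independent of $t$ and $n$. For fixed $n$ this bounds $X'$, $\ell'$ and $\pi=B(u,\cdot)$. So the solution is global.

**The limit.** The path $\Phi_n=(\varrho,m,E)$ lies in $D$ by (10), and it is continuous by (K) and the continuity of $X$ and $u$. It satisfies (a), (c) and (d) with $R=0$. For $n\ge i$, (9) shows that the error in (b) with $w=w_i$ has size
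$$\varepsilon\Big|\Big[\int u\cdot w_i\Big]_0^t\Big|=O(\sqrt\varepsilon).$$
Moreover,
$$\varrho(0)=\varrho_0,\qquad\int(m(0)-m_0)\cdot w_i=O(\sqrt\varepsilon),\qquad E(0)=E_0+\varepsilon|\Omega|.$$
Proposition 3 now gives a balanced solution starting at $(\varrho_0,m_0,E_0)$. ∎

## 5. Selection

**Lemma 5.** *Let $Z$ be a separable metric space, and let $f_1,f_2,\ldots:Z\to\mathbb R$ separate its points. For $z\in Z$, let $\mathcal U(z)$ be a nonempty set of paths $\Phi:[0,\infty)\to Z$ starting at $z$, with each $f_r\circ\Phi$ bounded and left-continuous. Let $J_1,J_2,\dots$ be a list of the functionals*
$$\Phi\mapsto\int_0^\infty e^{-jt}f_r(\Phi(t))\,dt\qquad(j,r=1,2,\dots).$$
*Assume:*

- **(A)** *If $\Phi\in\mathcal U(z)$ and $s\geq0$, then $\Phi(s+\cdot)\in\mathcal U(\Phi(s))$. Following $\Phi$ up to time $s$ and then any path of $\mathcal U(\Phi(s))$ gives a path of $\mathcal U(z)$.*
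- **(B)** *If $z_n\to z$ and $\Phi_n\in\mathcal U(z_n)$, there are $\Phi\in\mathcal U(z)$ and a subsequence along which $\limsup_nJ_i(\Phi_n)\le J_i(\Phi)$ for all $i$.*

*Then $J=(J_1,J_2,\dots)$ has a unique lexicographic maximiser $U(z)$ in $\mathcal U(z)$. The map $U$ has the semigroup property, and $z\mapsto f_r(U(z)(t))$ is Borel for all $r$ and all $t>0$.*

*Proof.* The functions $e^{-jt}$, $j\ge1$, span a dense subspace of $L^1(0,\infty)$, by the substitution $y=e^{-t}$ and Weierstrass' theorem. Hence $J(\Phi)$ determines each $f_r\circ\Phi$ a.e., and then at every $t>0$ by left-continuity. So $J$ is injective on $\mathcal U(z)$.

**The maximiser.** For $(z,c)\in Z\times\mathbb R^{i-1}$ put
$$G_i(z,c)=\sup\{J_i(\Phi):\ \Phi\in\mathcal U(z),\ J_l(\Phi)\ge c_l\text{ for }l<i\},$$
with $\sup\emptyset=-\infty$. Applying (B) to a maximising sequence shows that the supremum is attained whenever there is a competitor. Applying (B) to maximisers at points $(z_n,c^n)\to(z,c)$ shows that $G_i$ is upper semicontinuous. Define recursively
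$$v_i(z)=G_i\big(z,v_1(z),\dots,v_{i-1}(z)\big).$$
A maximiser at step $i$ is a competitor at step $i+1$. By induction, every $v_i$ is finite and Borel.

Fix $z$ and let $\Phi_n$ be a maximiser at step $n$. Then (B) gives $\Phi\in\mathcal U(z)$ with $J_i(\Phi)\ge v_i(z)$ for all $i$. This path is a competitor at every step, so $J_i(\Phi)=v_i(z)$ for all $i$. By the definition of the $v_i$ it is a lexicographic maximiser, and by injectivity it is the only one. Call it $U(z)$.

**Measurability.** Fix $r$. Consider the functions $g\in L^1(0,\infty)$ for which
$$z\mapsto\int_0^\infty g(t)f_r(U(z)(t))\,dt$$
is Borel. They form a closed subspace, since pointwise limits of Borel functions are Borel. This subspace contains every $e^{-jt}$, because the $v_i$ are Borel. So it is all of $L^1$. Take $g=n\mathbf 1_{(t-1/n,t)}$ and let $n\to\infty$.

**The semigroup property.** Let $\Phi=U(z)$ and $\Psi=U(\Phi(s))$. Let $\Theta\in\mathcal U(z)$ follow $\Phi$ up to time $s$ and then $\Psi$. If $J_i$ has weight $e^{-jt}$, then
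$$J_i(\Theta)-J_i(\Phi)=e^{-js}\big(J_i(\Psi)-J_i(\Phi(s+\cdot))\big).$$
Suppose that $\Psi\ne\Phi(s+\cdot)$. By maximality of $\Psi$ and injectivity of $J$, there is a first nonzero right-hand side, and it is positive. This contradicts the maximality of $\Phi$. ∎

**Proof of the Theorem.** Take $Z=D$, and let $\mathcal U(z)$ be the set of balanced solutions starting at $z$. It is nonempty by Proposition 4. Let $f_1=E$, and let $f_2,f_3,\dots$ be the coordinates of $(\varrho,m)$ in an orthonormal basis of $W^{-k,2}$.

For (A), shift or concatenate the fields $u,S,R$ along with the paths. Conditions (a)–(c) are additive over time intervals, while (d) and $m=\varrho u$ are pointwise in time.

For (B), apply Proposition 3. The paths $\Phi_n$ are uniformly bounded in $H$, so (6) and Fatou's lemma give the required inequalities.

Lemma 5 yields a map $U$ with the semigroup property such that $z\mapsto U(z)(t)\in H$ is Borel for each $t$. The space $C([0,\infty);H)$ is separable, and the distance from $U(z)$ to a fixed path can be computed from rational times. Hence $U$ is Borel into this space. Lemma 1 gives the remaining assertions. ∎

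## 6. Two complements

The proof above is complete. We add that Lemma 5 also gives the abstract selection theorem of [B] and an energy-minimising selection. For these we use two textbook properties of the Skorokhod space on a compact interval [W, Chapters 11 and 12]:

- It is separable, and its Borel $\sigma$-algebra is generated by the evaluations.
- Convergence in it implies convergence at almost every time.

By the first property, a map into $\mathcal T$ is Borel if all its coordinates at fixed times are Borel.

**The abstract theorem** [B, Theorem 3.2]. Let $Z$ be a subset of a separable Hilbert space. Let $\mathcal U(z)\subset\mathcal T$ be nonempty compact sets of paths in $Z$ starting at $z$. Assume (A), and assume that $\mathcal U$ is Borel for the Hausdorff metric. Then there is a Borel semiflow selection $Z\to\mathcal T$.

To see this, let $f_r$ be the arctangent of the $r$-th coordinate, so that every $J_i$ is continuous on $\mathcal T$. Give $Z$ the metric $\|z-z'\|+d_{\rm Haus}(\mathcal U(z),\mathcal U(z'))$. This metric is separable and, since $\mathcal U$ is Borel, defines the same Borel sets. If $z_n\to z$ in it, then any sequence $\Phi_n\in\mathcal U(z_n)$ has a subsequence converging to a point of the compact set $\mathcal U(z)$. So (B) holds and Lemma 5 applies.

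**Minimal energy** (compare [B, Remark 4.4]). Our selection maximises functionals of $E$. To minimise the energy instead, allow $E$ to be only left-continuous, and replace (c) by
$$E(t)+\int_s^t\mathcal D(u,S)\le E(s)\qquad(0\le s\le t).$$
Such paths are still dissipative solutions: in Lemma 1, inequality (5) follows by integrating $\psi$ against $dE\le-\mathcal D\,dt$. Conversely, restricting $R$ to $\Omega$ shows that every dissipative solution with our $\lambda$ belongs to this class.

In Proposition 3, take for $E$ the left-continuous version of a pointwise limit of the $E_n$ (Helly's theorem), keeping its value at $0$. The displayed inequality passes to the limit by (T1), and the rest of the proof is unchanged. Now $E_n\to E$ a.e., so (B) also holds with $f_1=-E$. Put $J_1=-\int_0^\infty e^{-t}E\,dt$ first in the list. Lemma 5 then gives a Borel semiflow $D\to\mathcal T$ that minimises $\int_0^\infty e^{-t}E\,dt$ among all dissipative solutions with the given datum and this $\lambda$.

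## References

[AFN] A. Abbatiello, E. Feireisl, A. Novotný, *Generalized solutions to models of compressible viscous fluids*, Discrete Contin. Dyn. Syst. 41 (2021), 1–28.

[AKM] S. N. Antontsev, A. V. Kazhikhov, V. N. Monakhov, *Boundary Value Problems in Mechanics of Nonhomogeneous Fluids*, North-Holland, 1990.

[B] D. Basarić, *Semiflow selection to models of general compressible viscous fluids*, arXiv:2005.02015.

[B2] D. Basarić, *Existence of dissipative (and weak) solutions for models of general compressible viscous fluids with linear pressure*, J. Math. Fluid Mech. 24 (2022), article 56.

[BFH] D. Breit, E. Feireisl, M. Hofmanová, *Solution semiflow to the isentropic Euler system*, arXiv:1901.04798.

[CK] J. E. Cardona, L. Kapitanski, *Semiflow selection and Markov selection theorems*, arXiv:1707.04778.

[FJL] E. Feireisl, A. Jüngel, M. Lukáčová-Medviďová, *Maximal dissipation and well-posedness of the Euler system of gas dynamics*, arXiv:2501.05134.

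[FL] E. Feireisl, M. Lukáčová-Medviďová, *Well-posedness of the Euler system of gas dynamics*, arXiv:2512.18267.

[K] N. V. Krylov, *On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes*, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973), 691–708.

[M] E. Michael, *Continuous selections. I*, Ann. of Math. 63 (1956), 361–382.

[W] W. Whitt, *Stochastic-Process Limits*, Springer, 2002.
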